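\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}

\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the definable Baire Category Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Hieronymi's theorem that definably complete expansions of ordered fields are definably Baire.
\end{abstract}

\maketitle

\section{Introduction}

An expansion $\K$ of an ordered field $(K,<,+,\cdot)$ is \emph{definably complete} if the least upper bound property holds for its definable subsets of $K$. The notion goes back to Miller \cite{ivp}. The purpose of this paper is to give a simple proof of the following theorem of Hieronymi \cite{baire}.

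\begin{thmA} Suppose that $\K$ is definably complete, and let $(Y_t)_{t\in K_{>0}}$ be a definable family of subsets of $K$. Then the following conditions cannot all hold:
\begin{itemize}
\item[(i)] every $Y_t$ is nowhere dense,
\item[(ii)] $Y_s\subseteq Y_t$ whenever $0<s<t$,
\item[(iii)] every element of $K$ belongs to some $Y_t$.
\end{itemize}
\end{thmA}

Theorem A had been conjectured by Fornasiero and Servi, who call a structure with this property \emph{definably Baire} (see \cite{fs}). The proof in \cite{baire} starts from a theorem of Fornasiero, quoted there as Fact 3, by which a counterexample defines a map from a closed discrete set onto a dense subset of $K$. It then amalgamates initial segments of sets of best approximations by the values of this map. Fornasiero \cite{note} gives an exposition of Hieronymi's theorem and extends it to definable closed sets. Alternatively, the same map yields a definable discrete subring by the dichotomy of Fornasiero and Hieronymi \cite{dichotomy}, and then recursion can be coded arithmetically. For subfields of $\mathbb{R}$ this route appears in \cite{subfields}. Our proof needs no such map, no amalgamation and no arithmetic, and it assumes no earlier result. With a small change it also applies to ordered groups (Remark \ref{groups}).

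\medskip

Here is the idea. As in the classical proof, we shrink a non-empty open set step by step, so that its closure avoids more and more of the sets $Y_t$. The obstacle is that a family constructed by recursion need not be definable. We therefore shrink greedily. At each step we round the distance to the current $Y_t$ down to a fixed discrete set, and keep \emph{all} points at which the rounded distance is largest. Because of the rounding, these points form an open set. Because the choice is greedy, they are exactly the points whose list of rounded distances so far is lexicographically largest, and this description is first-order.

Reading an initial segment of a construction off a single element of $K$ is an idea from \cite{baire}. Lexicographic selection is a classical device, familiar from the Novikov--Kond\^o uniformization theorem (see \cite[\S 36]{kechris}). The existence of the discrete set we need also follows from Fornasiero \cite[Theorem 3.3]{tame}. We prove it directly in Lemmas \ref{nwd} and \ref{exists}, borrowing from there the idea of following the minima of a monotone family of sets.

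\subsection*{Notation} From now on $\K$ is a definably complete expansion of an ordered field, and definitions may use parameters. The closure of $X\subseteq K$ in the order topology is $\overline{X}$, and $X_{>a}$, $X_{<a}$ are the parts of $X$ above and below $a$. For non-empty definable $X$ we put $\dist(a,X):=\inf\{|a-b| : b\in X\}$. By the triangle inequality this is a continuous function of $a$. It vanishes exactly on $\overline{X}$.

\section{Facts about definably complete fields}

We use two standard consequences of definable completeness and include their proofs. The first is a form of \cite[Lemma 1.9]{ivp}.

\begin{fact}\label{nested} Let $(A_i)_{i\in I}$ be a non-empty definable family of non-empty subsets of $[0,1]$ that is linearly ordered by inclusion. Then $\bigcap_{i\in I}\overline{A_i}\neq\emptyset$.
\end{fact}
\begin{proof} Let $c:=\sup_{i\in I}\inf A_i$. For each $j\in I$, the element $c$ is also the supremum of $\{\inf A_i : A_i\subseteq A_j\}$, which is a subset of $\overline{A_j}$. So $c\in\overline{A_j}$.
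\end{proof}

\begin{defn} A \emph{null sequence} is a non-empty definable set $D\subseteq(0,1]$ that has infimum $0$ and has no accumulation point in $K_{>0}$.
\end{defn}

A supremum or infimum that is not attained is an accumulation point. Therefore every non-empty definable subset of a null sequence $D$ has a maximum, and it has a minimum if its infimum is positive. We run through $D$ from the top downwards: it starts at $\max D$, and the element following $d\in D$ is
\[
d':=\max D_{<d}.
\]

\begin{fact}[Induction]\label{induction} Let $D$ be a null sequence and let $A\subseteq D$ be definable. If $\max D\in A$, and $d'\in A$ for all $d\in A$, then $A=D$.
\end{fact}
\begin{proof} Otherwise let $e:=\max(D\setminus A)$. As $e\neq\max D$, we can put $d:=\min D_{>e}$. Then $d\in A$ and $d'=e$, a contradiction.
\end{proof}

\section{Proof of Theorem A}

Suppose that $(Y_t)_{t\in K_{>0}}$ is a definable family satisfying (i)--(iii). After adding the point $0$ to each $Y_t$, we may assume that these sets are non-empty. Our first task is to find a null sequence.

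\begin{lem}\label{nwd} There is a non-empty definable nowhere dense set $N\subseteq(0,1)$ with $\inf N=0$.
\end{lem}
\begin{proof} Put
\[
N:=\big\{a\in(0,1) \ : \ \forall t>0\ \big(Y_t\cap(0,a)\neq\emptyset\rightarrow a\in Y_{t+1}\big)\big\}.
\]
Let $b\in(0,1)$. By (iii) we can define $s:=\inf\{t>0 : Y_t\cap(0,b)\neq\emptyset\}$, and by (ii) there is $a\in Y_{s+1}\cap(0,b)$. If $Y_t$ meets $(0,a)$, then $t\geq s$ and so $a\in Y_{t+1}$. Thus $a\in N$. Moreover, since $Y_{s+1}$ meets $(0,b)$, the definition of $N$ gives $N_{>b}\subseteq Y_{s+2}$.

So for every $b\in(0,1)$, the set $N$ meets $(0,b)$ and $N_{>b}$ is nowhere dense. The lemma follows.
\end{proof}

\begin{lem}\label{exists} There is a null sequence.
\end{lem}
\begin{proof} Take $N$ as in Lemma \ref{nwd}. For $\eps>0$ the set
\[
\{a\in[0,1] : (a,a+\eps)\cap N=\emptyset\}=[0,1]\setminus\bigcup_{b\in N}(b-\eps,b)
\]
is closed, contains $1$ and does not contain $0$. Let $m(\eps)\in(0,1]$ be its minimum. The function $m$ is definable and non-decreasing. Its image $D$ has infimum $0$, because $N$ is nowhere dense. We claim that
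\begin{equation}\label{gap}
m(\eps)<m(\delta)\quad\Longrightarrow\quad m(\eps)+\eps\leq m(\delta).
\end{equation}
If not, the intervals $\big(m(\eps),m(\eps)+\eps\big)$ and $\big(m(\delta),m(\delta)+\delta\big)$ overlap and together cover $\big(m(\eps),m(\eps)+\delta\big)$. This last interval then misses $N$, against the minimality of $m(\delta)$.

Given $c>0$, choose $\eta>0$ with $m(\eta)<c$. Each element of $D_{>m(\eta)}$ has the form $m(\eps)$ with $\eps>\eta$. By \eqref{gap}, distinct elements of $D_{>m(\eta)}$ are more than $\eta$ apart. So $c$ is not an accumulation point of $D$.
\end{proof}

Fix a null sequence $D$. From here on $d$ and $e$ range over $D$. We use $D$ both to index the steps of the construction and to round distances.

\begin{defn} For $d\in D$ and $a\in(0,1)$ let
\[
r_d(a):=\max\big(\{0\}\cup\{e\in D : e<\dist(a,Y_{1/d})\}\big).
\]
For $a,b\in(0,1)$, say that $b$ \emph{beats $a$ at $d$} if
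\[
r_d(b)>r_d(a)\quad\text{and}\quad r_e(b)=r_e(a)\text{ for all }e>d.
\]
Let $W_d$ be the set of $a\in(0,1)$ such that no element of $(0,1)$ beats $a$ at any $e>d$.
\end{defn}

These definitions are explicit, so $(W_d)_{d\in D}$ is a definable family. Clearly $W_{\max D}=(0,1)$, and $W_d\subseteq W_e$ for $d<e$. We now check that this family obeys the greedy recursion described in the introduction.

\begin{lem}\label{greedy} For every $d\in D$,
\[
W_{d'}=\{a\in W_d \ : \ r_d(a)\geq r_d(b)\text{ for all }b\in W_d\}.
\]
\end{lem}
\begin{proof} By definition, $W_{d'}$ consists of the elements of $W_d$ that are not beaten at $d$. It therefore suffices to show, for $a\in W_d$ and $b\in(0,1)$, that
\[
b\in W_d\quad\Longleftrightarrow\quad r_e(b)=r_e(a)\text{ for all }e>d.
\]
If the right-hand side holds, then anything that beats $b$ at some $e>d$ also beats $a$ at $e$. So $b\in W_d$. If it fails, take the largest $e>d$ with $r_e(b)\neq r_e(a)$. One of $a,b$ beats the other at $e$. Since $a\in W_d$, it is $b$ that is beaten, and $b\notin W_d$.
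\end{proof}

\begin{prop}\label{open} For every $d\in D$, the set $W_d$ is non-empty and open, and $\overline{W_{d'}}\cap Y_{1/d}=\emptyset$.
\end{prop}
\begin{proof} Let $A$ be the definable set of those $d$ for which $W_d$ is non-empty and open. It contains $\max D$. Let $d\in A$. By (i), some point of $W_d$ has positive distance from $Y_{1/d}$, and $r_d$ is positive at that point because $\inf D=0$. Hence the definable set $r_d(W_d)\subseteq D\cup\{0\}$ has a maximum $e$, which lies in $D$. By Lemma \ref{greedy} and the definition of $r_d$,
\[
W_{d'}=\{a\in W_d : r_d(a)\geq e\}=\{a\in W_d : \dist(a,Y_{1/d})>e\}.
\]
This set is non-empty by the choice of $e$. By continuity of the distance, it is open and its closure misses $Y_{1/d}$. In particular $d'\in A$. Fact \ref{induction} now gives $A=D$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem A] The sets $W_d$ are non-empty and nested, so Fact \ref{nested} provides an element $c\in\bigcap_{d\in D}\overline{W_d}$. By Proposition \ref{open}, $c\notin Y_{1/d}$ for all $d\in D$. Since $\inf D=0$, condition (ii) shows that $c$ lies in no $Y_t$. This contradicts (iii).
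\end{proof}

\begin{rem}\label{groups} Theorem A also holds for definably complete expansions of densely ordered abelian groups. Under an additional local o-minimality hypothesis this is due to Fujita \cite[Theorem 4.3]{fujita}. For the general case, let $1$ denote any positive element. The proof above uses the field structure only through the map $d\mapsto 1/d$, and any definable map $\tau:D\to K_{>0}$ with unbounded image can take its place. Put
\[
\tau(d):=1+\inf\{t>0 \ : \ \dist(a,Y_t)<d\text{ for all }a\in[0,1]\}.
\]
The set on the right is non-empty. Otherwise the nested closed sets $\{a\in[0,1] : \dist(a,Y_t)\geq d\}$, $t>0$, would have a common point by Fact \ref{nested}, contrary to (iii). Given $t>0$, by (i) there are $a\in[0,1]$ and $d\in D$ with $\dist(a,Y_t)\geq d$. Then $\tau(d)>t$ by (ii), so $\tau$ has unbounded image.
\end{rem}

\end{document}
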